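\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
  \newtheorem{thm}{Theorem}[section]
  \newtheorem{prop}[thm]{Proposition}
  \newtheorem{lem}[thm]{Lemma}
  \newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
  \newtheorem{dfn}[thm]{Definition}
  \newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
  \newtheorem{rem}[thm]{Remark}
\def\ba{{\bf a}}
\def\bb{{\bf b}}
\def\bc{{\bf c}}
\def\bd{{\bf d}}
\def\FF{{\mathbb F}}
\def\ZZ{{\mathbb Z}}
\def\NN{{\mathbb N}}
\def\cA{{\mathcal A}}
\def\cL{{\mathcal L}}
\def\uK{\underline{K}}
\def\hz{\hat{0}}
\def\ho{\hat{1}}
\def\op{{\rm op}}
\def\Tor{\operatorname{Tor}}
\def\Tot{\operatorname{Tot}}
\def\too{\longrightarrow}

\begin{document}
\title[Squarefree Modules and the cd-Index]
{Squarefree Modules and the cd-Index of Regular CW-Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{cd-index, Gorenstein* poset, squarefree module, incidence algebra,
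colored complex, $\gamma$-vector, Koszul algebra}
\subjclass{Primary 05E45; Secondary 06A07, 13D02, 13F55, 52B05}
\maketitle

\begin{abstract}
The {\it $\bc\bd$-index} $\Phi_P(\bc,\bd)$ of a regular CW decomposition $P$
of the $(n-1)$-sphere encodes the numbers of chains of cells. Murai and Nevo
conjectured that the coefficients of $\Phi_P(1,\bd)$ form the $f$-vector of an
$\lfloor n/2 \rfloor$-colored simplicial complex, and proved this under a
shellability assumption. We prove it for all regular CW-spheres, and more
generally for all posets which are Gorenstein* over $\FF_2$. It follows that
their barycentric subdivisions satisfy the Frankl-F\"uredi-Kalai inequalities
for the $\gamma$-vector predicted by Nevo and Petersen.

We obtain $\Phi_P(1,\bd)$ as the Hilbert series of an explicit algebra: the
Stanley-Reisner ring of the elements of even rank, modulo two generic linear
forms in each rank. The proof uses duality for modules over the incidence
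algebra of $P$, together with anisotropy in characteristic two. We also show
that this algebra is Koszul, which gives restrictions beyond the conjectured
ones.
\end{abstract}

\section{Introduction}
The $\bc\bd$-index $\Phi_P(\bc,\bd)$ of an Eulerian poset $P$ is a
non-commutative polynomial which records the numbers of chains in $P$ without
linear redundancy (see \cite{BK,St1}). Let $P$ be the face poset of a regular
CW decomposition of the $(n-1)$-sphere, or more generally a Gorenstein* poset
of rank $n+1$, and write
$$\Phi_P(1,\bd) = \delta_0 + \delta_1 \bd + \cdots + \delta_m \bd^m,
\qquad m = \lfloor n/2 \rfloor.$$
The vector $\delta(P) = (\delta_0, \ldots, \delta_m)$ is the
{\it $\bd$-vector} of $P$. The coefficients of $\Phi_P$ are non-negative.
This was shown by Stanley~\cite{St1} for S-shellable spheres and by
Karu~\cite{K1} in general. This paper concerns the non-linear inequalities
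among the $\delta_i$.

Murai and Nevo~\cite{MN} proved that $\delta(P)$ is the $f$-vector of an
$m$-colored simplicial complex when $P$ is an S*-shellable sphere (e.g., the
boundary of a polytope), and conjectured that no shellability is needed.
Such $f$-vectors are characterized numerically by Frankl, F\"uredi and
Kalai~\cite{FFK}. The conjecture is related to one of Nevo and
Petersen~\cite{NP} on the $\gamma$-vectors of flag spheres, since
$\gamma_i = 2^i \delta_i$ for the barycentric subdivision of $P$. The latter
conjecture was proved for barycentric subdivisions of simplicial spheres in
\cite{NPT}, and Karu~\cite{K2} realized the $\bc\bd$-index of a simplicial
sphere by a multigraded algebra. For arbitrary Gorenstein* posets, the
strongest results we know are the upper bounds of Murai and
Yanagawa~\cite{MY}, which estimate a coefficient of $\Phi_P$ by a product of
other coefficients.

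We prove the conjecture on $\delta(P)$ for every regular CW-sphere, and for
every poset which is Gorenstein* over $\FF_2$. Let $P_{\rm even}$ consist of
the elements of rank $2, 4, \ldots, 2m$, and let $\theta_j, \eta_j$ be two
generic linear forms in the variables of rank $j$, over a field $K$ of
characteristic two. We show that
$$R := K[P_{\rm even}]/(\theta_2, \eta_2, \theta_4, \eta_4, \ldots,
\theta_{2m}, \eta_{2m}) \quad \text{satisfies} \quad \dim_K R_i = \delta_i.$$
A monomial basis of $R$ is then the required complex
(Corollary~\ref{colored}). Moreover $R$ is a Koszul algebra
(Theorem~\ref{koszul}), and this excludes some $f$-vectors of colored
complexes from being $\bd$-vectors.

Our method comes from Yanagawa~\cite{Y1}. He treated squarefree modules as
modules over the incidence algebra of a Boolean lattice, and wrote their
duality functor as an explicit complex of injectives. The duality was carried
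over to cell complexes in \cite{Y2}, and duality on skeleta is also the main
tool of \cite{K1,MY}. In those two papers the coefficients of $\Phi_P$ are
obtained from generic maps between a module and its dual, and these maps do
not come from a multiplication. What we add is that linear forms suffice, if
one keeps every other rank and takes two forms in each.

In Section~3, we use the duality to reduce the acyclicity of certain Koszul
complexes to smaller posets. This leaves one extreme case, which is treated in
Section~4 by the characteristic two method of Papadakis and
Petrotou~\cite{PP}. In the last section, we interpret the acyclicity as the
freeness of a squarefree module over the Boolean lattice of ranks, and deduce
the results stated above.

\medskip

Two related questions are not settled here. Murai and Nevo also proposed a
finer conjecture, that the individual coefficients of $\Phi_P$ form a flag
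$f$-vector. We obtain this only after adding the coefficients in certain
groups. Also, our proof does not cover posets which are Gorenstein* over some
field but not over $\FF_2$. See Remark~\ref{open}.

\section{Preliminaries}
Let $P$ be a finite graded poset with least element $\hz$, greatest element
$\ho$ and rank function $\rho$, where $\rho(\ho) = n+1$. We write
$x \lessdot y$ if $y$ covers $x$, and $[n] := \{1, \ldots, n\}$. For
$S \subset [n]$, a {\it chain of type $S$} is a chain whose set of ranks is
$S$, and $f_S$ is the number of such chains. Set
$P_S := \{ x \in P \mid \rho(x) \in S \}$. The Stanley-Reisner ring of its
order complex is
$$K[P_S] := K[X_x \mid x \in P_S]/(X_x X_y \mid
\text{$x$ and $y$ are incomparable}).$$
It is $\ZZ^S$-graded, with $\deg X_x$ the $\rho(x)^{\rm th}$ unit vector.
We identify a subset of $S$ with its characteristic vector.
See \cite{St2} for basic facts on these rings.

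\begin{dfn}
We say $P$ is {\it Gorenstein*} if, for all $x < y$, the order complex of the
open interval $(x,y)$ has the reduced $\FF_2$-homology of a sphere of
dimension $\rho(y) - \rho(x) - 2$.
\end{dfn}

In this paper the word always refers to the field $\FF_2$, and $P$ is always
Gorenstein*. The cells of a regular CW decomposition of the $(n-1)$-sphere,
with $\hz$ and $\ho$ adjoined, form such a poset. The opposite poset $P^\op$
and all intervals $[x,y]$ with $x<y$ are Gorenstein* again. If
$\rho(y) - \rho(x) = 2$, then $(x,y)$ has exactly two elements. We call this
the {\it diamond property}.

Let $K$ be a rational function field over $\FF_2$ whose indeterminates include
$p_x$ and $q_x$ for all $x \in P$. We keep the same field when we pass to an
interval of $P$. For $j \in [n]$, set
$$\theta_j := \sum_{\rho(x) = j} p_x X_x \quad \text{and} \quad
\eta_j := \sum_{\rho(x) = j} q_x X_x.$$
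Since $K$ has characteristic two, our complexes need no signs.

\begin{lem}\label{cell}
If $x < y$, the vector space with basis $[x,y]$, graded by $\rho$, with the
differential $z \mapsto \sum_{x \leq z' \lessdot z} z'$ is an exact complex.
Its transpose is also exact.
\end{lem}

\begin{proof}
Filter the augmented chain complex of the order complex of $(x,y]$ by the rank
of the largest element of a chain. For $z > x$, the reduced homology of
$(x,z)$ is spanned by the sum of all its maximal chains. Hence the first page
of the spectral sequence is the complex in the statement. It computes the
reduced homology of $(x,y]$, which is a cone.
\end{proof}

Next we recall the $\bc\bd$-index. Define $h_S$ by
$f_S = \sum_{U \subset S} h_U$. Let $u_S$ be the word of length $n$ in
non-commuting letters $\ba, \bb$ which has $\bb$ exactly in the positions
belonging to $S$. Since $P$ is Eulerian, by \cite{BK} there is a unique
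polynomial $\Phi_P$ with
$$\sum_{S \subset [n]} h_S \, u_S = \Phi_P(\ba + \bb, \, \ba\bb + \bb\ba).$$
We say a set of integers is {\it sparse} if it contains no two consecutive
integers. A monomial in $\bc, \bd$ of degree $n$ (where $\deg \bc = 1$ and
$\deg \bd = 2$) corresponds to the sparse set $T \subset [n-1]$ such that the
letters $\bd$ occupy the positions $\{t, t+1\}$, $t \in T$. We call these
disjoint sets the {\it pairs} of $T$. Let $\alpha_T$ be the coefficient of
this monomial in $\Phi_P$. Thus $\delta_i = \sum_{|T| = i} \alpha_T$.

For a sparse set $S \subset [n]$, define
\begin{equation}\label{beta}
\beta_S := \sum \{ \, \alpha_T \mid
\text{$|T| = |S|$ and every pair of $T$ meets $S$} \, \}.
\end{equation}

\begin{lem}\label{numerics}
\begin{itemize}
\item[(a)] If $S$ is sparse, then
$\beta_S = \sum_{U \subset S} (-2)^{|S \setminus U|} f_U$.
\item[(b)] If $n$ is odd and $S = \{1, 3, \ldots, n\}$, then $\beta_S = 0$.
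\item[(c)] $\delta_i$ is the sum of the $\beta_S$ over all $i$-element subsets
$S$ of $\{2, 4, \ldots, 2m\}$, where $m = \lfloor n/2 \rfloor$.
\end{itemize}
\end{lem}

\begin{proof}
By the definition of $\Phi_P$, $h_S$ is the sum of the $\alpha_T$ such that
each pair of $T$ contains exactly one element of $S$. If $S$ is sparse, no
pair contains two elements of $S$. Sorting the sets $T$ by the subset
$U \subset S$ covered by their pairs, we get $h_S = \sum_{U \subset S}
\beta_U$. Hence $f_S = \sum_{U \subset S} 2^{|S \setminus U|} \beta_U$, and
inversion gives (a). For (b), note that $[n]$ does not contain $(n+1)/2$
disjoint pairs. Part (c) holds because every pair contains exactly one even
number.
\end{proof}

For $0 \leq r \leq n$, set $P_{\leq r} := \{ x \in P \mid \rho(x) \leq r \}$.
A {\it $P_{\leq r}$-module} $N$ is a finite dimensional module over the
incidence algebra of $P_{\leq r}$. That is, it consists of $K$-vector spaces
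$N_x$ and compatible linear maps $N_x \ni u \mapsto u|_y \in N_y$ for
$x \leq y$. The constant module $\uK$ has $\uK_x = K$ for all $x$, with
identity maps. For $z \in P$, let $E_z$ be its quotient with $(E_z)_x = K$ if
$x \leq z$, and $(E_z)_x = 0$ otherwise. For $z' \leq z$, there is a natural
surjection $E_z \to E_{z'}$.

For a $P_{\leq r}$-module $N$ and $x \in P_{\leq r}$, consider the cochain
complex
$$C_x^i(N) := \bigoplus_{y \geq x, \ \rho(y) = i} N_y \qquad (i \leq r),$$
whose differential sends $u \in N_y$ to $\sum_{y \lessdot y'} u|_{y'}$. This
is a complex by the diamond property. As in \cite{K1,MY}, we say $N$ is
{\it Cohen-Macaulay on $P_{\leq r}$} if $H^i(C_x^\bullet(N)) = 0$ for all $x$
and all $i < r$.

\begin{lem}\label{CM}
\begin{itemize}
\item[(a)] If $N$ is Cohen-Macaulay on $P_{\leq r}$, so is its restriction to
$P_{\leq r'}$ for $r' \leq r$.
\item[(b)] The module $\uK$, and the modules $E_z$ with $\rho(z) > r$, are
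Cohen-Macaulay on $P_{\leq r}$.
\item[(c)] Let $0 \to N' \to N \to N'' \to 0$ be exact, and $r \geq 1$. If
$N'$ and $N$ are Cohen-Macaulay on $P_{\leq r}$, then $N''$ is Cohen-Macaulay
on $P_{\leq r-1}$.
\end{itemize}
\end{lem}

\begin{proof}
Restriction to $P_{\leq r'}$ deletes the terms of $C_x^\bullet(N)$ of degree
greater than $r'$, and does not change the cohomology in degrees less than
$r'$. This gives (a). Similarly, (b) follows from Lemma~\ref{cell} for
$[x,\ho]$ and $[x,z]$. Part (c) follows from the long exact sequence.
\end{proof}

We also need the Boolean case. Let $B = K[t_j \mid j \in C]$ be a polynomial
ring. An $\NN^C$-graded finitely generated $B$-module is {\it squarefree}
(\cite{Y0}) if $t_j$ acts bijectively on each graded piece whose degree has
positive $j^{\rm th}$ coordinate. Taking the pieces of degree $S \subset C$
gives an equivalence between squarefree modules and finite dimensional modules
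over the incidence algebra of $2^C$. The minimal free resolution of a
squarefree module is a complex of sums of the modules $B(-S)$, $S \subset C$.
See \cite[\S2]{Y1} for these facts.

\section{Duality and Koszul Complexes over an Incidence Algebra}
We begin with an explicit resolution of a Cohen-Macaulay module.

\begin{prop}[{cf. \cite{Y1,Y2}}]\label{resolution}
If $N$ is Cohen-Macaulay on $P_{\leq r}$, there is an exact sequence
$0 \to N \to I^0 \to I^1 \to \cdots \to I^r \to 0$ with
$$I^i = \bigoplus_{\rho(z) = r-i} H^r(C_z^\bullet(N)) \otimes_K E_z.$$
\end{prop}

\begin{proof}
Consider $J^\bullet := \bigoplus_{z \leq y} N_y \otimes_K E_z$, where
$y, z \in P_{\leq r}$ and the summand indexed by $(z,y)$ has degree
$\rho(y) - \rho(z)$. The differential is $d_1 + d_2$. Here $d_1$ is the sum of
the natural surjections $E_z \to E_{z'}$ for $z' \lessdot z$, and $d_2$ is the
sum of the maps $N_y \to N_{y'}$ for $y \lessdot y'$. These two differentials
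commute.

Define $N \to J^0$ by sending $u \in N_x$ to $\sum_{y \geq x} u|_y \otimes 1
\in \bigoplus_y N_y \otimes (E_y)_x$. The images of this element under $d_1$
and $d_2$ are equal, so we have a map of complexes $N \to J^\bullet$. In
$(J^\bullet)_x$, the summands with $y > x$ form a subcomplex with quotient
$N_x$. This subcomplex is exact. In fact, for fixed $y > x$, the complex with
respect to $d_1$ is the tensor product of $N_y$ and the complex of
Lemma~\ref{cell}. Hence $N \to J^\bullet$ is a quasi-isomorphism.

For fixed $z$, the complex with respect to $d_2$ is
$C_z^\bullet(N) \otimes_K E_z$, and has cohomology only at $\rho(y) = r$. So
the projection $J^\bullet \to I^\bullet$ is also a quasi-isomorphism.
\end{proof}

\begin{rem}
For a Boolean lattice, $E_z$ corresponds to the quotient of a polynomial ring
by a monomial prime. The duality functor $\bf D$ of \cite[\S3]{Y1} sends a
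module $M$ to the complex $\bigoplus_z (M_z)^* \otimes E_z$, and
Proposition~\ref{resolution} is the isomorphism
$N \cong {\bf D} \circ {\bf D}(N)$. We will need only the following feature
of it: $I^i$ is built from cells of rank $r-i$.
\end{rem}

For $j \in [n]$, let $W_j := K^2$, and set
$W_U := \bigotimes_{j \in U} W_j$ for $U \subset [n]$. An element $x$ of rank
$j$ defines the linear form $(p_x, q_x)$ on $W_j$, and hence a contraction
$\lambda_x : W_U \to W_{U \setminus \{j\}}$ for $U \ni j$. For a
$P_{\leq r}$-module $N$ and $S \subset [r]$, we define the cochain complex
$\cL_S(N)$ by
$$\cL_S^i(N) := \bigoplus_{\substack{U \subset S \\ |U| = i}} \
\bigoplus_{\text{$c$ of type $U$}} N_{\max c} \otimes_K W_{S \setminus U}.$$
Here $c$ runs over chains, and $\max \emptyset := \hz$. On the summand indexed
by $c$, the differential is
$$u \otimes w \longmapsto \sum_x u|_{\max (c \cup \{x\})} \otimes
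\lambda_x(w),$$
where $x$ runs over the elements such that $\rho(x) \in S \setminus U$ and
$c \cup \{x\}$ is a chain, and the term for $x$ lies in the summand indexed by
$c \cup \{x\}$. Clearly, $\cL_S$ is an exact functor.

For an interval $[x,y]$ and $S \subset \{\rho(x)+1, \ldots, \rho(y)-1\}$, let
$\cL_S[x,y]$ be this complex for the poset $[x,y]$ and its constant module.
(We go on labeling ranks as in $P$.) Then $\cL_S[\hz,\ho]$ is the degree $S$
part of the Koszul complex of $K[P_S]$ with respect to the $2|S|$ forms
$\theta_j, \eta_j$. More precisely,
\begin{equation}\label{Kos}
H^{|S|-i}(\cL_S[\hz,\ho]) =
H_i(\theta_j, \eta_j \ (j \in S) \, ; \, K[P_S])_S.
\end{equation}
This complex does not change if we reverse the order of $P$. By
Lemma~\ref{numerics}~(a), its Euler characteristic is $(-1)^{|S|} \beta_S$
when $S$ is sparse.

\begin{dfn}
We say $S$ is {\it good} for $[x,y]$ if $H^i(\cL_S[x,y]) = 0$ for all
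$i \ne |S|$.
\end{dfn}

The following lemma is the main use of the duality.

\begin{lem}\label{vanishing}
Let $N$ be Cohen-Macaulay on $P_{\leq r}$, and $S \subset [r-1]$. Assume that
$S \cap [\rho(z)-1]$ is good for $[\hz,z]$ whenever $1 \leq \rho(z) \leq r$.
Then $H^i(\cL_S(N)) = 0$ for all $i \ne |S|$.
\end{lem}

\begin{proof}
Let $z \in P_{\leq r}$ have rank $k$, and set
$S_z := \{ j \in S \mid j < k \}$. Only chains in $(\hz,z]$ contribute to
$\cL_S(E_z)$, and $z$ is comparable with all their elements. So $\cL_S(E_z)$
is the tensor product of the following complexes.
\begin{itemize}
\item $\cL_{S_z}[\hz,z]$ (this means $K$ if $z = \hz$).
\item The spaces $W_j$ for $j \in S$ with $j > k$, placed in degree 0.
\item If $k \in S$, the complex $\lambda_z : W_k \to K$ in degrees 0 and 1.
\end{itemize}
Since $\lambda_z$ is surjective, $\cL_S(E_z)$ has cohomology only in degree
$|S_z|$.

Take the resolution $I^\bullet$ of Proposition~\ref{resolution}. Then
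$\cL_S(N)$ is quasi-isomorphic to $\Tot \cL_S(I^\bullet)$. The module $E_z$
occurs only in $I^{r-k}$, so it contributes only to the total degree
$|S_z| + r - k$. Since $S \setminus S_z \subset \{k, \ldots, r-1\}$, this is
at least $|S|$. On the other hand, $\cL^i_S(N) = 0$ for $i > |S|$.
\end{proof}

We will apply the lemma to modules which come from the higher ranks. Let
$S \subset \{r+1, \ldots, n\}$. For $x \leq x'$ in $P_{\leq r}$, discarding
the chains which do not lie above $x'$ gives a map of complexes
$\cL_S[x,\ho] \to \cL_S[x',\ho]$. Thus $\cL_S[-,\ho]$ is a complex of
$P_{\leq r}$-modules. We denote its top cohomology by
$$M^S := H^{|S|}(\cL_S[-,\ho]).$$
In particular, $M^\emptyset = \uK$.

Now let $S_1 \subset [r]$ and $S_2 \subset \{r+1, \ldots, n\}$. Splitting a
chain into its parts of rank $\leq r$ and $> r$, we see that
$\cL_{S_1 \cup S_2}[\hz,\ho] = \Tot \cL_{S_1}(\cL_{S_2}[-,\ho])$. Hence, if
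$S_2$ is good for $[x,\ho]$ for all $x \in P_{\leq r}$, we have a
quasi-isomorphism
\begin{equation}\label{split}
\cL_{S_1 \cup S_2}[\hz,\ho] \too \cL_{S_1}(M^{S_2})[-|S_2|].
\end{equation}

\begin{lem}\label{depth}
Let $S \subset [n]$ be a non-empty sparse set with $s := \min S \geq 2$.
Assume that $S \cap \{j, \ldots, n\}$ is good for $[x,\ho]$ whenever $j \in S$
and $\rho(x) < j$. Then $M^S$ is Cohen-Macaulay on $P_{\leq s-2}$.
\end{lem}

\begin{proof}
We use induction on $|S|$. Set $S' := S \setminus \{s\}$ and $M' := M^{S'}$.
Then $M'$ is Cohen-Macaulay on $P_{\leq s}$. This follows from
Lemma~\ref{CM}~(b) if $S' = \emptyset$, and from the induction hypothesis and
$\min S' - 2 \geq s$ otherwise.

For $\rho(x) < s$, apply \eqref{split} to the poset $[x,\ho]$ with
$S_1 = \{s\}$ and $S_2 = S'$. We see that $\cL_S[x,\ho]$ is quasi-isomorphic,
naturally in $x$, to the complex
$$M'_x \otimes_K W_s \too \bigoplus_{z > x, \ \rho(z) = s} M'_z$$
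in degrees $|S|-1$ and $|S|$. Since $S$ is good for $[x,\ho]$, we get an exact
sequence of $P_{\leq s-1}$-modules
$$0 \too M' \otimes_K W_s \too \bigoplus_{\rho(z) = s} M'_z \otimes_K E_z
\too M^S \too 0.$$
Its first two terms are Cohen-Macaulay on $P_{\leq s-1}$ by
Lemma~\ref{CM}~(a) and (b). The assertion follows from Lemma~\ref{CM}~(c).
\end{proof}

\section{Acyclicity in Characteristic Two}
The purpose of this section is to prove the following.

\begin{thm}\label{good}
If $P$ is a Gorenstein* poset of rank $n+1$, then every sparse set
$S \subset [n]$ is good for $P$.
\end{thm}

Some condition on $S$ is necessary. For the boundary of a $k$-gon with
$k \geq 3$ and $S = \{1,2\}$, the Euler characteristic of $\cL_S[\hz,\ho]$ is
$4 - 2k < 0$, so $S$ is not good.

The lemmas of Section~3 require an unused rank at one end of $S$, or two
consecutive unused ranks inside it. Thus they say nothing about
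$S = \{1, 3, \ldots, n\}$, and we treat this set first.

\begin{prop}\label{odd}
Let $n = 2m+1$ and $S = \{1, 3, \ldots, n\}$. Then the degree $S$ part of
$K[P_S]/(\theta_j, \eta_j \mid j \in S)$ is zero.
\end{prop}

For $n = 3$, this is an instance of the theorem of Kalai, Nevo and
Novik~\cite{KNN} on the $(2,2)$-stresses of planar bipartite graphs. In
general it can be deduced from Oba's multigraded Lefschetz theorem~\cite{O}.
We give a direct proof of the case we need. The method is that of
\cite{PP,KX,O}, and \eqref{parseval} below is an identity of the
Parseval-Rayleigh type considered in \cite{APPS}.

\begin{proof}
Divide $[n]$ into the blocks $\{1,2\}, \{3,4\}, \ldots, \{2m-1,2m\}, \{n\}$,
and grade $K[P_{[n]}]$ by $\ZZ^{m+1}$ accordingly. Set
$$\Theta_i := \theta_{2i-1} + \theta_{2i}, \quad
Y_i := \eta_{2i-1} + \eta_{2i} \quad (1 \leq i \leq m), \qquad
\Theta_{m+1} := \theta_n,$$
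and let $G := K[P_{[n]}]/(\Theta_1, Y_1, \ldots, \Theta_m, Y_m,
\Theta_{m+1})$.

Write a chain $F$ of type $[n]$ as $F = \{y_1, z_1, \ldots, y_m, z_m, w\}$,
where $y_i, z_i$ belong to the $i^{\rm th}$ block and $\rho(w) = n$. Put
$\langle y,z \rangle := p_y q_z + p_z q_y$. The determinant of our $n$ linear
forms restricted to $F$ is $p_w \prod_i \langle y_i,z_i \rangle \ne 0$. So they
form a linear system of parameters \cite[Lemma~III.2.4]{St2}. The order
complex of $P_{[n]}$ is a homology sphere over $K$. Hence $G$ is an artinian
Gorenstein ring whose socle has total degree $n$
\cite[Theorem~II.5.1]{St2}.

For each $F$, define a point $\xi_F$ by
$$X_{y_i} = \frac{p_{z_i}}{\langle y_i,z_i \rangle}, \qquad
X_{z_i} = \frac{p_{y_i}}{\langle y_i,z_i \rangle}, \qquad X_w = 1,$$
and $X_x = 0$ for $x \not\in F$. Evaluation at $\xi_F$ is a ring homomorphism
$K[P_{[n]}] \to K$. It sends $\Theta_i$ to 0 and $Y_i$ to 1 for $i \leq m$,
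$\theta_n$ to $p_w$, and $\eta_n$ to $q_w$. For $f$ of degree
$(2, \ldots, 2, 1)$, set
$$\int f := \sum_F \omega_F \, f(\xi_F), \qquad \text{where} \quad
\omega_F := \frac{1}{p_w} \prod_{i=1}^m
\frac{\langle y_i,z_i \rangle}{p_{y_i} p_{z_i}}.$$

We check that $\int$ is well-defined on $G$. It clearly kills the multiples of
$\Theta_i$ for $i \leq m$. Consider $f = Y_i \, g$, where $g$ is a monomial.
Then $g$ has degree one in the $i^{\rm th}$ block. Let $X_y$ be its variable
in this block. Only chains $F$ containing the support of $g$ contribute to
$\int f$. If $z$ is the other element of $F$ in the $i^{\rm th}$ block, the
factor of $\omega_F f(\xi_F)$ coming from this block is
$$\frac{\langle y,z \rangle}{p_y p_z} \cdot \frac{p_z}{\langle y,z \rangle}
= \frac{1}{p_y},$$
which does not depend on $z$. By the diamond property, there is exactly one
other element which can replace $z$ in $F$. So the terms of $\int f$ cancel in
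pairs. For $f = \theta_n \, g$, the factor from the last block is 1, and we
replace $w$ in the same way.

For $f = \prod_{x \in F} X_x$, the sum has a single non-zero term. Thus the
socle of $G$ is $G_{(2, \ldots, 2, 1)}$, and $(u,v) \mapsto \int uv$ is a
perfect pairing between $G_{(1, \ldots, 1, 0)}$ and $G_{(1, \ldots, 1, 1)}$.
The latter space is spanned by the monomials
$X_\tau := \prod_{x \in \tau} X_x$, where $\tau$ runs over the chains with one
element in each block. We claim that, for $u$ of degree $(1, \ldots, 1, 0)$,
\begin{equation}\label{parseval}
\int u^2 \eta_n = \sum_\tau \Bigl( \prod_{x \in \tau} p_x q_x \Bigr)
\Bigl( \int u X_\tau \Bigr)^2.
\end{equation}
Since squaring is additive and $X_\tau(\xi_F) = 0$ unless $\tau \subset F$,
the right side is
$$\sum_F \omega_F^2 \, u(\xi_F)^2 \cdot p_w q_w \prod_{i=1}^m
\frac{p_{y_i} q_{y_i} p_{z_i}^2 + p_{z_i} q_{z_i} p_{y_i}^2}
{\langle y_i,z_i \rangle^2}.$$
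The $i^{\rm th}$ numerator equals $p_{y_i} p_{z_i} \langle y_i,z_i \rangle$.
So the sum is $\sum_F \omega_F \, u(\xi_F)^2 q_w$, which proves
\eqref{parseval}.

Suppose that $u \eta_n = 0$ in $G$. Then the left side of \eqref{parseval}
vanishes. The products $\prod_{x \in \tau} p_x q_x$ are distinct squarefree
monomials in the indeterminates, so they are linearly independent over the
subfield of squares in $K$. Hence $\int u X_\tau = 0$ for all $\tau$, and
$u = 0$ in $G$. Therefore
$$\eta_n : G_{(1, \ldots, 1, 0)} \too G_{(1, \ldots, 1, 1)}$$
is injective. The two spaces have the same dimension, so the map is also
surjective. That is, $G/(\eta_n)$ vanishes in degree $(1, \ldots, 1, 1)$.
Setting the variables of even rank equal to zero, we obtain the assertion.
\end{proof}

\noindent{\it Proof of Theorem~\ref{good}.}
We use induction on $n$, and for fixed $n$ on $|S|$, for all Gorenstein*
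posets at once. The empty set is good. If $S \ne \emptyset$, set
$s := \min S$, and let $S_1 = \{s, s+2, \ldots, j\}$ be the longest
progression of this form contained in $S$. Set $S_2 := S \setminus S_1$. Since
$S$ is sparse, all elements of $S_2$ are at least $j+3$.

{\it Case 1: $j < n$.} By the induction hypothesis, every subset $S'$ of $S_2$
is good for $[x,\ho]$ whenever $x \ne \ho$ has rank less than all elements of
$S'$. (The poset is smaller if $x \ne \hz$, and the set is smaller if
$x = \hz$.) So \eqref{split} holds with $r = j+1$. Moreover, $M^{S_2}$ is
Cohen-Macaulay on $P_{\leq j+1}$. This follows from Lemma~\ref{depth} if
$S_2 \ne \emptyset$, and from Lemma~\ref{CM}~(b) otherwise. The intervals
$[\hz,z]$ with $1 \leq \rho(z) \leq j+1$ have rank at most $n$, so the
induction hypothesis applies to them. By Lemma~\ref{vanishing},
$\cL_{S_1}(M^{S_2})$ has cohomology only in degree $|S_1|$. Hence $S$ is good.

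{\it Case 2: $j = n$ and $s > 1$.} Then $S = S_1$. In $P^\op$, this set of
ranks becomes $\{1, 3, \ldots, n+1-s\}$, and $n+1-s < n$. So we can apply
Case~1 to $P^\op$.

{\it Case 3: $S = \{1, 3, \ldots, n\}$.} By the induction hypothesis,
$S \setminus \{1\}$ is good for $[x,\ho]$ for all $x \in P_{\leq 1}$. Applying
\eqref{split} to the partition of $S$ into $\{1\}$ and $S \setminus \{1\}$, we
see that $\cL_S[\hz,\ho]$ has cohomology only in degrees $|S|-1$ and $|S|$.
Its Euler characteristic is zero by Lemma~\ref{numerics}~(b), and its
cohomology in degree $|S|$ is zero by Proposition~\ref{odd} and \eqref{Kos}.
So it is exact.
\qed

\section{The cd-Index, Colored Complexes and Koszul Algebras}
Fix a sparse set $C \subset [n]$, and set
$$A := K[P_C]/(\theta_j \mid j \in C) \quad \text{and} \quad
R := A/(\eta_j \mid j \in C).$$
The ring $K[P_C]$ is Cohen-Macaulay by the rank selection theorem, and the
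$\theta_j$ form a linear system of parameters (see \cite[\S III.4]{St2}). So
they are a regular sequence. If $\rho(x) = j$, then
$X_x \theta_j = p_x X_x^2$, and $X_x X_{x'} = 0$ for all other $x'$ of rank
$j$. Hence $A = \bigoplus_{S \subset C} A_S$.

The multiplication maps $\eta_j : A_S \to A_{S \cup \{j\}}$ for
$j \not\in S$ make $A$ a module over the incidence algebra of $2^C$. Let $\cA$
be the corresponding squarefree module over $B = K[t_j \mid j \in C]$. Thus
$\cA_S = A_S$, and $t_j$ acts on $\cA_S$ as $\eta_j$ when $j \not\in S$.

\begin{thm}\label{free}
The squarefree module $\cA$ is free. More precisely,
$$\cA \cong \bigoplus_{S \subset C} B(-S)^{\beta_S}, \qquad \text{and} \qquad
\dim_K R_S = \beta_S \quad \text{for all $S \subset C$}.$$
\end{thm}

\begin{proof}
In a degree $S \subset C$, the Koszul complex of $\cA$ with respect to the
$t_j$ coincides with that of $A$ with respect to the $\eta_j$. Since the
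$\theta_j$ form a regular sequence, \eqref{Kos} gives
$$\Tor_i^B(\cA,K)_S \cong H_i(\theta_j, \eta_j \ (j \in C) \, ; \, K[P_C])_S
\cong H^{|S|-i}(\cL_S[\hz,\ho]).$$
By Theorem~\ref{good}, this vanishes for $i > 0$. For $i = 0$ it is $R_S$, and
its dimension is $\beta_S$ by the computation of the Euler characteristic.
As $\cA$ is squarefree, $\Tor^B_i(\cA,K)$ vanishes in all other degrees.
\end{proof}

A simplicial complex is {\it $m$-colored} if its vertices can be colored with
$m$ colors so that the vertices of each face have distinct colors. We index
the $f$-vector by the number of vertices of a face, so it begins with 1.

\begin{cor}\label{colored}
Let $P$ be the face poset of a regular CW decomposition of the $(n-1)$-sphere,
or any poset of rank $n+1$ which is Gorenstein* over $\FF_2$.
\begin{itemize}
\item[(a)] For every sparse set $C \subset [n]$, there is a simplicial complex
colored by $C$ which has exactly $\beta_S$ faces with the set of colors $S$,
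for all $S \subset C$.
\item[(b)] The $\bd$-vector $\delta(P)$ is the $f$-vector of an
$\lfloor n/2 \rfloor$-colored simplicial complex.
\end{itemize}
\end{cor}

\begin{proof}
Present $R$ as a quotient of the polynomial ring in the $X_x$, $x \in P_C$,
and fix a term order. The monomials outside the initial ideal form a basis of
$R$ which is closed under taking divisors. Since $R$ lives in the degrees
$S \subset C$, each of these monomials is a product of variables of distinct
ranks. So they form a simplicial complex colored by rank, and (a) follows from
Theorem~\ref{free}. For (b), take $C = \{2, 4, \ldots, 2 \lfloor n/2 \rfloor\}$
and use Lemma~\ref{numerics}~(c).
\end{proof}

The {\it $\gamma$-vector} (\cite{G}) of the order complex of $P_{[n]}$ is
defined by writing its $h$-polynomial as $\sum_i \gamma_i \, t^i (1+t)^{n-2i}$.
For a regular CW-sphere, this order complex is the barycentric subdivision.
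The next result was proved in \cite{NPT} for simplicial spheres, and in
\cite{MN} for S*-shellable spheres.

\begin{cor}
For $P$ as in Corollary~\ref{colored}, the $\gamma$-vector of the order
complex of $P_{[n]}$ is the $f$-vector of an $\lfloor n/2 \rfloor$-colored
simplicial complex.
\end{cor}

\begin{proof}
The $h$-polynomial is $\sum_S h_S \, t^{|S|} = \Phi_P(1+t, 2t)$, so
$\gamma_i = 2^i \delta_i$. Take a complex $\Gamma$ as in
Corollary~\ref{colored}~(b), and replace each vertex by two copies of the same
color. Let the new faces be the sets which project bijectively onto faces of
$\Gamma$. This multiplies the number of faces with $i$ vertices by $2^i$.
\end{proof}

\begin{exmp}
For the boundary of the 4-simplex, we have
$$\Phi_P = \bc^4 + 3 \, \bd\bc^2 + 5 \, \bc\bd\bc + 3 \, \bc^2\bd
+ 4 \, \bd^2,$$
so $\delta(P) = (1, 11, 4)$. For $C = \{2,4\}$, the poset $P_C$ consists of 10
edges and 5 facets, with 30 incidences. The graded pieces of $R$ of positive
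degree have the dimensions
$$\beta_{\{2\}} = 10 - 2 = 8, \qquad \beta_{\{4\}} = 5 - 2 = 3, \qquad
\beta_{\{2,4\}} = 30 - 20 - 10 + 4 = 4.$$
\end{exmp}

From now on, we use the $\ZZ$-grading by total degree. A standard graded
$K$-algebra is {\it Koszul} if its residue field has a linear free resolution.
We will use the following known facts.
\begin{itemize}
\item[(i)] An algebra defined by quadratic monomials is Koszul, and so is the
quotient of a Koszul algebra by a regular sequence of linear forms
(see \cite{CDR}).
\item[(ii)] If a standard graded algebra $A'$ is a graded algebra retract of a
Koszul algebra $A$, then $A'$ has a linear $A$-free resolution, where $A$ acts
through the retraction (\cite[Proposition~1.4]{OHH}).
\item[(iii)] If a graded quotient ring of a Koszul algebra $A$ has a linear
$A$-free resolution, then it is Koszul (see \cite[Theorem~2]{CDR}).
\end{itemize}

\begin{thm}\label{koszul}
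For every sparse set $C$, the algebra $R$ is Koszul. In particular,
$\Phi_P(1,t)$ is the Hilbert series of a Koszul algebra, and the power series
$1/\Phi_P(1,-t)$ has non-negative coefficients.
\end{thm}

\begin{proof}
By (i), $A$ is Koszul. For disjoint subsets $I, J \subset C$, let $A(I,J)$ be
the quotient of $A$ by the forms $\eta_i$ with $i \in I$ and all variables
whose rank belongs to $J$. Thus
$$A(I,J) = \bigoplus_{S \cap J = \emptyset}
\bigl( A/(\eta_i \mid i \in I) \bigr)_S.$$
We show by induction on $|I|$ that $A(I,J)$ has a linear $A$-free resolution.
Since $A(\emptyset,J) = \bigoplus_{S \cap J = \emptyset} A_S$ is a retract of
$A$, the case $I = \emptyset$ follows from (ii).

Let $l \in C \setminus (I \cup J)$. By Theorem~\ref{free}, $t_l$ is a non-zero
divisor on $\cA/(t_i \mid i \in I)\cA$. Hence multiplication by $\eta_l$ is
injective on $A(I,J)_S$ if $l \not\in S$. It is zero on $A(I,J)_S$ if
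$l \in S$. So we have an exact sequence
$$0 \too A(I, J \cup \{l\})(-1) \stackrel{\eta_l}{\too} A(I,J) \too
A(I \cup \{l\}, J) \too 0.$$
By the induction hypothesis, the mapping cone gives a linear resolution of the
last term.

In particular, $R = A(C,\emptyset)$ has a linear $A$-free resolution, and it
is Koszul by (iii). For $C = \{2, 4, \ldots, 2 \lfloor n/2 \rfloor\}$, its
Hilbert series is $\Phi_P(1,t)$. The coefficients of $1/\Phi_P(1,-t)$ are then
the Betti numbers of $K$ over $R$.
\end{proof}

\begin{exmp}
Let $n = 6$ or $7$. The vector $(1, 6, 12, 7)$ is the $f$-vector of a
3-colored complex, namely the boundary of the octahedron with one triangle
removed. But it is not the $\bd$-vector of a Gorenstein* poset of rank $n+1$.
In fact, take $C = \{2,4,6\}$. If $\delta_1 = 6$, then
$$\delta_2 \leq \beta_{\{2\}} \beta_{\{4\}} + \beta_{\{2\}} \beta_{\{6\}}
+ \beta_{\{4\}} \beta_{\{6\}} \leq 12.$$
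Equality forces $R$ to have two generators of each color, and no quadratic
relation involving two different colors. Since $R$ is defined by quadrics, we
get $\delta_3 = 8$.
\end{exmp}

\begin{rem}\label{open}
The finer conjecture of \cite{MN} asks for a complex colored by $[n-1]$ with
exactly $\alpha_T$ faces of each color set $T$. Identifying the colors $j-1$
and $j$ for all $j \in C$, and discarding the vertices of the other colors,
would turn such a complex into one as in Corollary~\ref{colored}~(a). So we
have proved the consequences of that conjecture which arise in this way, for
all sparse $C$. We do not know how to separate the summands of \eqref{beta}.

Characteristic two is essential in our proof of Proposition~\ref{odd}. In
Sections~2 and 3 it serves only to suppress signs. We make no claim about
posets which are Gorenstein* only over fields of other characteristics. Such
posets do not arise from regular CW-spheres.
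\end{rem}

\end{document}
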